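\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M(\mu,\nu)}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}

\title{A Short Proof of the Convergence of Sinkhorn's Algorithm\\ for Entropic Martingale Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Conforti, Ren and Wang proved that Sinkhorn's algorithm for the Entropic Martingale Optimal Transport (EMOT) problem on $\R$ converges exponentially, that the dual problem has a bounded solution, and that there is no primal-dual gap. We give a short, self-contained proof of their theorem. It rests on one estimate, obtained by comparing each iterate with its average over the first variable and applying Jensen's inequality. This estimate gives the uniform bound on the iterates, the existence of optimal potentials, and the exponential convergence of all three potentials in $L^\infty$. The argument is the same in every dimension and only needs the cost to be bounded and measurable.
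\end{abstract}

\section{Introduction}

Optimal transport looks for the cheapest coupling of two distributions $\mu$ and $\nu$. When these are the laws of an asset price at two dates, absence of arbitrage allows only martingale couplings, which leads to martingale optimal transport \cite{BHP,GHT}. Henry-Labord\`ere \cite{HL} proposed to calibrate a stochastic volatility model $Q$ by choosing the martingale coupling closest to it in relative entropy. This is the EMOT problem
\begin{equation}\label{eq:primal}
\inf_{\pi\in\M}H(\pi|Q),\qquad \frac{dQ}{d(\mu\otimes\nu\otimes\rho)}=e^{-c(x,y,z)}.
\end{equation}
Here $\M$ is the set of laws of triples $(X,Y,Z)$ with $X\sim\mu$, $Y\sim\nu$ and $\mathbb E[Y|X]=X$. The variable $Z$ is an unconstrained factor, such as the volatility, and $\rho$ is a base probability measure for it.

The dual of \eqref{eq:primal} involves two potentials $f,g$ for the marginals and a third one, $h$, for the martingale constraint. Sinkhorn's algorithm, introduced in this setting by De March \cite{DM}, maximizes over them in turn. Chen, Conforti, Ren and Wang \cite[Theorem 2.11]{CCRW} considered compactly supported marginals on $\R$ and a bounded $C^1$ cost with bounded gradient. Assuming that some martingale coupling has a bounded log-density, they showed that:
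\begin{itemize}
\item the dual values converge exponentially;
\item the normalized potentials converge uniformly to the unique normalized dual maximizer;
\item the potentials converge at an exponential rate;
\item the limit induces the solution of \eqref{eq:primal}, and there is no primal-dual gap.
\end{itemize}
The main difficulty is to bound the iterates uniformly. In \cite{CCRW} this is done through a one-sided monotonicity estimate for $h$ and an auxiliary coupling whose drift has the sign of $x$. These lead to $L^1$ bounds and then to $L^\infty$ bounds for each potential. Uniform convergence takes further bounds on the derivatives of the potentials and the Arzel\`a--Ascoli theorem.

Several other works treat closely related questions. Dual attainment is studied by Nutz and Wiesel \cite{NW} and by Carlier, Malamut and Sylvestre \cite{CMS}. Eckstein and Lakhal \cite{EL} prove exponential convergence of general iterative proportional fitting procedures, with uniform bounds on the iterates as a hypothesis. Kazeykina, Ren and Wang \cite{KRW} work in $\R^d$, with a Lipschitz cost, marginals in strict convex order, and a convex support for $\nu$ containing that of $\mu$ in its relative interior. They bound the potentials modulo affine functions, construct the optimizer by compactness, and conclude with an entropy stability estimate. Bifronte, Ley and Sylvestre \cite{BLS} allow bounded costs in $\R^d$, for an algorithm in which $h$ is updated by a gradient step. Their bounds combine the constraint qualification of \cite{CMS} with a pointwise coercivity estimate. The last two papers start from geometric conditions on the marginals instead of a coupling with bounded log-density. We keep the latter hypothesis, as in \cite{CCRW}.

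In this paper we prove the theorem of \cite{CCRW} without estimating the potentials separately. We follow only their sum
\[
u(x,y)=f(x)+g(y)+h(x)\cdot(y-x).
\]
For each $x$, the update of $(f,h)$ selects the best function of $y$ among those that differ from $u(x,\cdot)$ by an affine function. The average $\int u(x',\cdot)\,\mu(dx')$ is one of these competitors, for all $x$ at once, and Jensen's inequality bounds its cost in terms of the dual value of $u$. Hence the dual value, which is an integral over $x$, controls the next iterate at almost every $x$. This is Lemma \ref{lem:key}. For the cost $c$, it gives the uniform bounds and dual attainment. For the cost shifted by the dual maximizer, it turns convergence of the values into convergence in $L^\infty$. No auxiliary coupling, constraint qualification or regularity of the potentials is needed.

This averaging argument is our contribution, and the remaining steps follow known patterns. Deriving a rate from uniform bounds and strong concavity is the method of Carlier \cite{Car}, see also \cite{BT}. Working with sums of subspaces is the viewpoint of \cite{EL}, and the comparison of the dual gap with the gain of the $g$-update appears in \cite{KRW}. Using a Sinkhorn step to confine the dual problem to a bounded set goes back to Di Marino and Gerolin \cite{DMG}. Primal optimality comes from Csisz\'ar's Pythagorean identity \cite{Csi}. We prove each of these steps in the form we need.

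Section \ref{sec:main} states the assumptions, the algorithm and the results, and Section \ref{sec:proofs} proves them. The appendix checks that the implicit step of the algorithm has a unique measurable solution.

\subsection{Notations}
The state spaces are $\mathcal X=\mathcal Y=\R^d$ and $\mathcal Z=\R$, and $m:=\mu\otimes\nu\otimes\rho$. Functions of some of the variables are regarded as functions of $(x,y,z)$. We write $|\cdot|_\infty$ and $|\cdot|_2$ for the norms of $L^\infty(m)$ and $L^2(m)$; for a function of $x$ alone, say, these are the norms of $L^\infty(\mu)$ and $L^2(\mu)$. The largest Euclidean norms of points in the supports of $\mu$ and $\nu$ are $|\mathcal X|$ and $|\mathcal Y|$. For a function $u(x,y)$ we put $u_x:=u(x,\cdot)$. Finally, $H(\pi|Q)=\int\log(d\pi/dQ)\,d\pi$ if $\pi\ll Q$, and $H(\pi|Q)=+\infty$ otherwise.

\section{Main Results}\label{sec:main}

Let $Q=e^{-c}m$ be a probability measure. For $d=1$ the following assumptions are those of \cite{CCRW}, without the conditions on $\nabla c$.

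\begin{assumption}\label{as:marg}
The measures $\mu$ and $\nu$ are compactly supported and have mean zero. The matrix $\Sigma:=\int yy^\top\nu(dy)$ is invertible; for $d=1$ this says that $\nu$ is not a Dirac mass.
\end{assumption}

\begin{assumption}\label{as:cost}
The cost $c$ belongs to $L^\infty(m)$.
\end{assumption}

\begin{assumption}\label{as:pibar}
There is $p\in L^\infty(m)$ such that $\bar\pi:=e^{-p}m\in\M$.
\end{assumption}

By a \emph{triple} we mean an element $(f,g,h)$ of $L^\infty(\mu)\times L^\infty(\nu)\times L^\infty(\mu;\R^d)$. It is \emph{normalized} if $\int g\,d\nu=0$ and $\int h\,d\mu=0$. Its \emph{sum} is $u=f(x)+g(y)+h(x)\cdot(y-x)$, and it induces the measure $\pi(u):=e^{-c-u}m$. The dual problem is
\begin{equation}\label{eq:dual}
\G^*:=\sup_{(f,g,h)}\G(f,g,h),\qquad
\G(f,g,h):=1-\int e^{-c-u}\,dm-\int f\,d\mu-\int g\,d\nu .
\end{equation}

Given $(f^n,g^n,h^n)$, Sinkhorn's algorithm first defines $\tilde h^{n+1}(x)$ by the equation
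\begin{equation}\label{eq:h}
\int (y-x)\,e^{-c(x,y,z)-g^n(y)-\tilde h^{n+1}(x)\cdot(y-x)}\,(\nu\otimes\rho)(dy,dz)=0,
\end{equation}
and then sets
\begin{align}
\tilde f^{n+1}(x)&:=\log\int e^{-c(x,y,z)-g^n(y)-\tilde h^{n+1}(x)\cdot(y-x)}\,(\nu\otimes\rho)(dy,dz),\label{eq:f}\\
\tilde g^{n+1}(y)&:=\log\int e^{-c(x,y,z)-\tilde f^{n+1}(x)-\tilde h^{n+1}(x)\cdot(y-x)}\,(\mu\otimes\rho)(dx,dz).\label{eq:g}
\end{align}
With $\lambda_g=\int\tilde g^{n+1}d\nu$ and $\lambda_h=\int\tilde h^{n+1}d\mu$, the next iterate is
\begin{equation}\label{eq:norm}
(f^{n+1},g^{n+1},h^{n+1}):=\big(\tilde f^{n+1}+\lambda_g-\lambda_h\cdot x,\ \ \tilde g^{n+1}-\lambda_g+\lambda_h\cdot y,\ \ \tilde h^{n+1}-\lambda_h\big).
\end{equation}
This last operation normalizes the triple and does not change its sum. We denote by $u^n$ the sum of $(f^n,g^n,h^n)$ and by $u^{n+1/2}$ the sum of $(\tilde f^{n+1},g^n,\tilde h^{n+1})$.

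\begin{assumption}\label{as:init}
The initial functions satisfy $f^0\in L^\infty(\mu)$, $g^0\in L^\infty(\nu)$ and $h^0\in L^\infty(\mu;\R^d)$.
\end{assumption}

\begin{proposition}\label{prop:wd}
Let Assumptions \ref{as:marg}--\ref{as:pibar} hold and let $g^n\in L^\infty(\nu)$. For $\mu$-a.e.\ $x$, equation \eqref{eq:h} has exactly one solution, and this solution is measurable in $x$.
\end{proposition}

\begin{theorem}\label{thm:bound}
Under Assumptions \ref{as:marg}--\ref{as:init}, the iterates are well defined and
\[
|u^n|_\infty\le M,\qquad |u^{n+1/2}|_\infty\le M\qquad\text{for all }n\ge0,
\]
where $M>0$ is given by \eqref{eq:M}. It can be bounded in terms of $|\mathcal X|$, $|\mathcal Y|$, $\Sigma$, $|c|_\infty$, $|p|_\infty$ and the initial triple. Moreover, $f^n$, $g^n$ and $h^n$ are bounded in $L^\infty$ uniformly in $n$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:marg}--\ref{as:init} hold, and put $\kappa:=e^{-|c|_\infty-M}$ and $C_s:=\kappa^{-2}-1>0$.
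\begin{enumerate}
\item[(1)] For all $n\ge0$,
\[
\G^*-\G(f^n,g^n,h^n)\le\Big(1-\frac1{C_s+1}\Big)^n\big(\G^*-\G(f^0,g^0,h^0)\big).
\]
\item[(2)] The dual problem \eqref{eq:dual} has exactly one normalized maximizer $(f^*,g^*,h^*)$, and $f^n\to f^*$, $g^n\to g^*$, $h^n\to h^*$ in $L^\infty$.
\item[(3)] There is $C_0\ge0$ such that, for all $n\ge0$,
\[
|f^n-f^*|_\infty^2+|g^n-g^*|_\infty^2+|h^n-h^*|_\infty^2\le C_0\Big(1-\frac1{C_s+1}\Big)^n.
\]
In particular, the same bound holds if any of these norms is replaced by the $L^2$ norm.
\item[(4)] Let $u^*$ be the sum of $(f^*,g^*,h^*)$. Then $\pi^*:=\pi(u^*)$ belongs to $\M$, it is the unique minimizer of \eqref{eq:primal}, and $H(\pi^*|Q)=\G^*$.
\end{enumerate}
\end{theorem}

\begin{remark}
The dual functional displayed in \cite{CCRW} is our $\G-1$. The added constant affects neither the algorithm nor (1)--(3). It is needed for the equality of values in (4), as the case $Q\in\M$ shows. The constant $C_s$ is discussed further in Remarks \ref{rem:rate} and \ref{rem:init}.
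\end{remark}

\section{Proof of the Main Results}\label{sec:proofs}

Let $\V$ be the vector space of sums of triples, and let $\A\subset\V$ be the subspace obtained with $g=0$. Since $\mu$ has compact support, $\A$ consists of the functions $\alpha(x)+\beta(x)\cdot y$ with bounded measurable coefficients. A finite measure $\pi\ll m$ belongs to $\M$ if and only if $\int u\,d\pi=\int f\,d\mu+\int g\,d\nu$ for every triple. In particular, $\G$ depends only on the sum, and we write
\begin{equation}\label{eq:G}
\G(u)=1-\int e^{-c-u}\,dm-\int u\,d\bar\pi,\qquad u\in\V.
\end{equation}

An affine function $\ell(y)=\alpha+\beta\cdot y$ has coefficients $\alpha=\int\ell\,d\nu$ and $\beta=\Sigma^{-1}\int y\,\ell\,d\nu$. Hence
\begin{equation}\label{eq:affine}
|\ell|_{L^\infty(\nu)}\le\Lambda\,|\ell|_{L^1(\nu)},\qquad \Lambda:=1+|\mathcal Y|^2\,\|\Sigma^{-1}\|.
\end{equation}
Define the averaging operator
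\[
Pu(y):=\int u(x,y)\,\mu(dx).
\]
If $u$ is the sum of $(f,g,h)$, then $Pu-g$ is an affine function of $y$. Therefore
\begin{equation}\label{eq:P}
u-Pu\in\A\qquad\text{for every }u\in\V.
\end{equation}
By the transformation in \eqref{eq:norm}, every $u\in\V$ is the sum of a normalized triple. Integrating $u$ in $x$ and in $y$ shows that this triple is unique and given by
\begin{equation}\label{eq:triple}
g=Pu-\int u\,dm,\qquad h(x)=\Sigma^{-1}\int y\,(u_x-Pu)\,d\nu,\qquad f(x)=\int u_x\,d\nu+h(x)\cdot x.
\end{equation}
These linear maps are bounded for both $|\cdot|_\infty$ and $|\cdot|_2$, so it suffices to estimate sums.

\subsection{Uniform bound for dual functions}

Let $\psi(s):=e^{-s}-1+s$. This function is nonnegative and strictly convex, vanishes only at $0$, and satisfies
\begin{equation}\label{eq:psi}
|s|\le\psi(s)+\sqrt{2\psi(s)},\qquad \psi(s+t)\le e^{2|t|}\big(\psi(s)+2|t|\big).
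\end{equation}
For the first inequality, note that $\psi(s)\ge s^2/2$ if $s\le0$. If $s\ge0$, then $s-\psi=\psi'$, and $(\psi')^2\le2\psi$ because $\psi''\le1$. For the second, $|\psi'|\le2(1+\psi)$ gives $1+\psi(s+t)\le e^{2|t|}(1+\psi(s))$, and $e^{2|t|}-1\le2|t|e^{2|t|}$.

Put $\eta:=|c-p|_\infty$ and $K:=3e^{2\eta+|p|_\infty}$. For $v\in L^\infty(\nu)$ define
\[
N(v):=\eta+\int\psi(v)\,d\nu,\qquad
E_x(v):=\eta+\int\psi(v+c-p)\,e^{-p}\,d(\nu\otimes\rho),
\]
where $c$ and $p$ are evaluated at $(x,\cdot,\cdot)$. The second inequality in \eqref{eq:psi}, with $t=\pm(c-p)$, shows that for $\mu$-a.e.\ $x$ and all $v$,
\begin{equation}\label{eq:compare}
K^{-1}N(v)\le E_x(v)\le K\,N(v).
\end{equation}
Expanding $\psi$ and using \eqref{eq:G}, we find for $u\in\V$ that
\begin{equation}\label{eq:E}
E(u):=\int E_x(u_x)\,\mu(dx)=\eta+H(\bar\pi|Q)-\G(u).
\end{equation}

Let $u$ be the sum of a triple $(f,g,h)$, and apply \eqref{eq:h}--\eqref{eq:g} to this triple. Write $Tu$ for the sum after the updates of $h$ and $f$, and $Su$ for the sum after all three updates. For $\mu$-a.e.\ $x$, the measure $e^{-p}\,\nu\otimes\rho$ has mass one and $y$ has mean $x$ under it. Therefore
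\begin{equation}\label{eq:F}
F_x(\alpha,\beta):=E_x\big(\alpha+g+\beta\cdot(y-x)\big)=\int e^{-c-\alpha-g-\beta\cdot(y-x)}\,d(\nu\otimes\rho)+\alpha+\text{const},
\end{equation}
with a constant independent of $(\alpha,\beta)$. Equations \eqref{eq:h} and \eqref{eq:f} say exactly that the gradient of this convex function vanishes. We can thus describe the algorithm without reference to triples:
\begin{gather}
(Tu)_x\text{ is the minimizer of }E_x\text{ over }\{u_x+\ell:\ \ell\text{ affine}\},\label{eq:T}\\
Su=Tu+\log r,\qquad r(y):=\int e^{-c-Tu}\,d(\mu\otimes\rho).\label{eq:S}
\end{gather}
In this notation, $u^{n+1/2}=Tu^n$ and $u^{n+1}=Su^n$.

\begin{lemma}\label{lem:key}
Let Assumptions \ref{as:marg}--\ref{as:pibar} hold and put $C:=5\Lambda K^3$. For every $u\in\V$, the functions $Tu$ and $Su$ belong to $\V$, and
\[
\max\big\{|Tu-Pu|_\infty,\ |Su|_\infty\big\}\le C\big(E(u)+\sqrt{E(u)}\big).
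\]
\end{lemma}

\begin{proof}
By \eqref{eq:P}, the function $Pu$ is a competitor in \eqref{eq:T} for $\mu$-a.e.\ $x$. Together with \eqref{eq:compare} and Jensen's inequality, this gives
\[
N\big((Tu)_x\big)\le KE_x\big((Tu)_x\big)\le KE_x(Pu)\le K^2N(Pu)\le K^2\!\int N(u_{x'})\,\mu(dx')\le K^3E(u).
\]
So $N((Tu)_x)$ and $N(Pu)$ are both at most $K^3E(u)$. Write $\varepsilon:=E(u)+\sqrt{E(u)}$. By the first inequality in \eqref{eq:psi} and the Cauchy--Schwarz inequality, $(Tu)_x$ and $Pu$ have $L^1(\nu)$ norm at most $K^3E(u)+\sqrt{2K^3E(u)}\le K^3\varepsilon$. Their difference $a:=Tu-Pu$ is affine in $y$, so \eqref{eq:affine} yields
\[
|a|_\infty\le2\Lambda K^3\varepsilon.
\]
The coefficients of $a$ are then bounded as well, so $a\in\A$ and $Tu\in\V$.

As $Pu$ depends only on $y$, it cancels in \eqref{eq:S}:
\[
Su=a+\log\int e^{-c-a}\,d(\mu\otimes\rho).
\]
Since $\int e^{-p}\,d(\mu\otimes\rho)=1$ for $\nu$-a.e.\ $y$, the logarithm is bounded in absolute value by $\eta+|a|_\infty$. Hence $Su\in\V$, and $|Su|_\infty\le2|a|_\infty+\eta\le C\varepsilon$ because $\eta\le E(u)$.
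\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Both half-steps increase $\G$. Indeed, \eqref{eq:T} and \eqref{eq:E} give the first relation below, and \eqref{eq:S} and \eqref{eq:G} give the second:
\begin{equation}\label{eq:gain}
\G(Tu)\ge\G(u),\qquad \G(Su)-\G(Tu)=\int(r-1-\log r)\,d\nu\ge0.
\end{equation}
Set
\begin{equation}\label{eq:M}
R:=C\big(E(u^0)+\sqrt{E(u^0)}\big),\qquad M:=1+|u^0|_\infty+2R.
\end{equation}
By \eqref{eq:E} and Lemma \ref{lem:key}, for every $u\in\V$,
\begin{equation}\label{eq:level}
\G(u)\ge\G(u^0)\quad\Longrightarrow\quad |Su|_\infty\le R\ \ \text{and}\ \ |Tu|_\infty\le R+|u|_\infty.
\end{equation}
By \eqref{eq:gain} this applies to each $u^n$, which gives the bound $M$. The bounds on the potentials follow from \eqref{eq:triple}.
\end{proof}

\subsection{Exponential convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The proof has four steps.

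\medskip
\noindent\textit{1. Existence and uniqueness of the dual maximizer.}
The set $\mathcal B:=\{u\in\V:|u|_\infty\le M\}$ is convex, bounded in $L^2(m)$, and contains $u^0$. It is closed in $L^2(m)$: by \eqref{eq:triple}, along a convergent sequence in $\mathcal B$ the normalized triples converge in $L^2$ and stay bounded in $L^\infty$. On $\mathcal B$ the functional $\G$ is concave and $L^2$-continuous, hence weakly upper semicontinuous. By weak compactness it attains its maximum over $\mathcal B$ at some $u^*$.

If $u\in\V$ and $\G(u)\ge\G(u^0)$, then $Su\in\mathcal B$ by \eqref{eq:level}, so $\G(u)\le\G(Su)\le\G(u^*)$. Thus $u^*$ maximizes $\G$ over all of $\V$. Let $(f^*,g^*,h^*)$ be its normalized triple and let $\pi^*=\pi(u^*)$. Differentiating $t\mapsto\G(u^*+tv)$ at $0$ gives $\int v\,d\pi^*=\int v\,d\bar\pi$ for all $v\in\V$, that is, $\pi^*\in\M$. We may therefore replace $\bar\pi$ by $\pi^*$ in \eqref{eq:G}, and obtain
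\begin{equation}\label{eq:gap}
\G^*=-\int u^*\,d\pi^*,\qquad \G^*-\G(u)=\int\psi(u-u^*)\,d\pi^*\quad\text{for }u\in\V.
\end{equation}
Since $\psi$ vanishes only at $0$, the maximizer $u^*$ is unique, and so is its normalized triple.

\medskip
\noindent\textit{2. Exponential convergence of $\G$.}
Let $\Delta_n:=\G^*-\G(u^n)$. Fix $n$, put $u:=Tu^n$ and $w:=u^*-u$, and let $r:=\int e^{-c-u}\,d(\mu\otimes\rho)$ as in \eqref{eq:S}. Both $e^{-c-u}$ and $e^{-c-u^*}$ take values in $[\kappa,\kappa^{-1}]$. Taylor's formula gives $e^{-c-u}-e^{-c-u^*}\le w\,e^{-c-u}-\frac\kappa2w^2$, so
\[
\G^*-\G(u)\le\int w\,d\big(\pi(u)-\bar\pi\big)-\frac\kappa2|w|_2^2.
\]
By \eqref{eq:h} and \eqref{eq:f}, the measures $\pi(u)$ and $\bar\pi$ give the same integral to every element of $\A$. By \eqref{eq:P} we may thus replace $w$ by $Pw$ in the integral. The $y$-marginals of the two measures are $r\nu$ and $\nu$, and $|Pw|_2\le|w|_2$. Hence
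\[
\G^*-\G(u)\le\int(r-1)Pw\,d\nu-\frac\kappa2|w|_2^2\le\frac1{2\kappa}|r-1|_2^2.
\]
On the other hand, $r\le\kappa^{-1}$ gives $r-1-\log r=\int_1^r\frac{s-1}{s}\,ds\ge\frac\kappa2(r-1)^2$. By \eqref{eq:gain},
\[
\G(u^{n+1})-\G(u)\ge\frac\kappa2|r-1|_2^2\ge\kappa^2\big(\G^*-\G(u)\big).
\]
Therefore $\Delta_{n+1}\le(1-\kappa^2)(\G^*-\G(u))\le(1-\kappa^2)\Delta_n$. As $\kappa^2=1/(C_s+1)$, this proves (1).

\medskip
\noindent\textit{3. Exponential convergence of the dual functions in $L^\infty$.}
Consider the EMOT problem with cost $c^*:=c+u^*$, whose reference measure is $\pi^*$. It satisfies Assumption \ref{as:pibar} with $p=c^*$, and for this choice $\eta=0$. The Sinkhorn updates add to $u$ functions that depend only on $c+u$. So one iteration for the new cost sends $u^n-u^*$ to $u^{n+1}-u^*$. By \eqref{eq:gap}, the functional $E$ of the new problem takes the value $\Delta_n$ at $u^n-u^*$. Lemma \ref{lem:key}, applied to the new problem, gives a constant $C^*$ independent of $n$ such that
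\[
|u^{n+1}-u^*|_\infty\le C^*\big(\Delta_n+\sqrt{\Delta_n}\big)\le C^*\big(\Delta_0+\sqrt{\Delta_0}\big)(1-\kappa^2)^{n/2}.
\]
For $n\ge1$, the normalized triple of $u^n-u^*$ is $(f^n-f^*,g^n-g^*,h^n-h^*)$. So \eqref{eq:triple} yields (3) for $n\ge1$, and we enlarge $C_0$ to include $n=0$. Together with Step 1, this also proves (2).

\medskip
\noindent\textit{4. Optimality of $\pi^*$.}
Let $\pi\in\M$ with $\pi\ll m$; otherwise $H(\pi|Q)=+\infty$. We have $\log(d\pi^*/dQ)=-u^*$, and $u^*$ has the same integral under $\pi$ and $\pi^*$. By \eqref{eq:gap},
\[
H(\pi|Q)=H(\pi|\pi^*)-\int u^*\,d\pi=H(\pi|\pi^*)+\G^*.
\]
Since $H(\pi|\pi^*)\ge0$, with equality only for $\pi=\pi^*$, this proves (4).
\end{proof}

\begin{remark}\label{rem:rate}
Let $\kappa\in(0,1)$ now be any number such that the densities of all $\pi(u^n)$ and $\pi(u^{n+1/2})$ with respect to $m$ lie in $[\kappa,\kappa^{-1}]$. By (2) the same holds for $\pi^*$, so Steps 2 and 3 apply with this $\kappa$. In terms of such a bound, the constant $C_s$ of \cite{CCRW} is at least $\kappa^{-4}/4$, which is never smaller than our $\kappa^{-2}-1$.
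\end{remark}

\begin{remark}\label{rem:init}
The constant $C_s$ in (1) has to depend on the initial triple. In \cite{CCRW} it does so through the bounds on the potentials. To see that this is unavoidable, take $d=1$, $c=0$, $\rho=\delta_0$, $\mu=\frac12(\delta_{-1}+\delta_1)$ and $\nu=\frac38\delta_{-2}+\frac14\delta_0+\frac38\delta_2$. For $0<q<\frac14$, let $\pi^q$ be the martingale law with first marginal $\mu$ that sends $\pm1$ to $\mp2,\,0,\,\pm2$ with probabilities $q,\ \frac12-2q,\ \frac12+q$. By symmetry, its log-density is a linear combination of $1$, $|y|$ and $xy$. So $\pi^q=\pi(u)$ for some $u\in\V$ with $Tu=u$, and $\pi^*=\pi^{1/8}$. Start the algorithm from this $u$ and let $q\to0$. Then $\Delta_0=H(\pi^{1/8}|\pi^q)\to\infty$. The gain \eqref{eq:gain} of the first iteration stays bounded, because $r$ tends to $(\frac23,2,\frac23)$. Hence $\Delta_1/\Delta_0\to1$.
\end{remark}

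\section*{Appendix}
\subsection*{Well-definedness of Sinkhorn's steps}

\begin{proof}[Proof of Proposition \ref{prop:wd}]
Let $F_x$ be the smooth function in \eqref{eq:F}, with $g=g^n$. By \eqref{eq:affine} and the formulas preceding it, $|\alpha+\beta\cdot(y-x)|_{L^1(\nu)}$ is a norm in $(\alpha,\beta)\in\R^{1+d}$. Since $\psi''>0$, it follows that $F_x$ is strictly convex. By \eqref{eq:compare} and $\psi(s)\ge|s|-1$, it also follows that $F_x$ tends to $+\infty$ at infinity. So $F_x$ has exactly one critical point, its minimizer. Equivalently, the system \eqref{eq:h}--\eqref{eq:f} has exactly one solution, and hence so does \eqref{eq:h}.

The minimizer lies in a closed ball $B$ of positive radius if and only if the infimum of $F_x$ over the rational points of $B$ equals its infimum over $\mathbb Q^{1+d}$. This is a measurable condition on $x$, so the minimizer is measurable.
\end{proof}

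\end{document}
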